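\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bM}{\overline{\mathbf{M}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cell}{\mathcal{X}}
\newcommand{\upl}{{}^+\!}
\newcommand{\cpx}[1]{#1^{\bullet}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\relint}{int}
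\DeclareMathOperator{\supp}{supp}

\title[Dualizing complexes of seminormal toric face rings]
{Dualizing complexes of seminormal toric face rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yanagawa proved that a toric face ring is seminormal if and only if the
normalizations of its faces assemble into a dualizing complex. We give a
short proof, based on the classical description of the canonical module of
a normal semigroup ring. The chain maps from the candidate complex to a
dualizing complex form a module, and it is enough to show that this module
is free of rank one. For one cone this follows by comparing Hilbert series,
and the generators obtained for the various cones glue.
\end{abstract}

\maketitle

\section{Introduction}
Fix a field $\kk$. By an \emph{affine semigroup} we mean a finitely
generated submonoid $\M$ of a lattice in which $0$ is the only invertible
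element. We write $\cC(\M)=\RR_{\ge0}\M$ for its cone and put
$\bM=\ZZ\M\cap\cC(\M)$, so that $\kk[\bM]$ is the normalization of
$\kk[\M]$. By theorems of Hochster, Danilov and Stanley, $\kk[\bM]$ is
Cohen--Macaulay and its interior monomials span its canonical module. The
aim of this paper is to deduce a duality theorem of Yanagawa \cite{Y}
directly from this classical result.

\begin{dfn}\label{seminormal}
A reduced noetherian ring $B$ is \emph{seminormal} if it contains every
element of its total quotient ring whose square and cube lie in $B$.
\end{dfn}

A \emph{toric face ring} $R=\kk[\MM]$ is glued from affine semigroup rings
$\kk[\M_\sigma]$, one for each cell $\sigma$ of a regular CW complex
$\cell$; see \cite{BKR} and \S3. Stanley--Reisner rings and affine
semigroup rings are the basic examples. The normalizations of the rings
$\kk[\M_\sigma]$ form a complex $\upl\cpx I_R$ with
\[
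\upl I_R^{-i}=\bigoplus_{\dim\sigma=i-1}\kk[\bM_\sigma],
\]
whose differential is made of signed monomial projections. We will prove the
following, which is \cite[Theorem~5.2 and Proposition~5.12]{Y}.

\medskip

\noindent{\bf Theorem~\ref{main} and Proposition~\ref{converse}.}
{\it Let $R$ be a toric face ring with dualizing complex $\cpx D_R$. If $R$
is seminormal, there is a quasi-isomorphism $\upl\cpx I_R\to\cpx D_R$.
Conversely, if these two complexes are isomorphic in the derived category,
then $R$ is seminormal.}

\medskip

The difficulty is that $R$ need not have any $\ZZ$-grading with $R_0=\kk$
\cite[Example~2.7]{BG}, so graded local duality is not available. For
normal $\kk[\M_\sigma]$, the theorem was proved by Ichim and R\"omer
\cite[Theorem~5.1]{IR} in the multigraded case, and by Okazaki and Yanagawa
\cite[Theorem~5.2]{OY} in general. The proof in \cite{Y}, like that in the
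related preprint \cite{Y2}, is a reduction to \cite{OY}. It enlarges $R$ to
a toric face ring with normal faces, takes the map constructed in \cite{OY}
for that ring, and composes it with a termwise splitting and a trace map.
The composite is shown to be a chain map by means of multigraded dualizing
complexes, and a quasi-isomorphism by means of the derived category of
squarefree modules.

Our proof needs none of these constructions, and it yields the theorem of
\cite{OY} as a special case. We study the module $L$ of \emph{all} chain
maps $\upl\cpx I_R\to\cpx D_R$, in three steps.
\begin{enumerate}
\item By Hochster's theorem, $L$ is the Grothendieck dual of
$\upl\cpx I_R$. So it suffices to prove that $L\cong R$.
\item If $R$ is a seminormal affine semigroup ring, then $L$ is torsion
free and has the same Hilbert series as $R$. Hence $L\cong R$.
\item In general, step (2) gives a generator over each cell, unique up to a
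scalar. Once these generators are scaled to agree on the empty cell, they
agree on all overlaps.
\end{enumerate}

Some of the ingredients have appeared before. Step (1) is an elementary
case of the duality between Cohen--Macaulay complexes and coherent sheaves,
which Yekutieli and Zhang discuss in connection with the gluing of
dualizing complexes \cite[Theorem~6.2]{YZ}. Bruns, Li and R\"omer \cite{BLR}
used canonical modules of normalizations to study seminormal semigroup
rings. Working cell by cell inside $\cpx D_R$, with maps that are unique up
to scalars, is an idea of \cite{OY,Y}. What we add is the computation of
$L$ in steps (2) and (3).

\medskip

\noindent{\bf Convention.}
Let $B$ be a finitely generated $\kk$-algebra. As in \cite{Y}, $\cpx D_B$
denotes a dualizing complex of the form
\begin{equation}\label{form}
D_B^{-i}=\bigoplus_{\dim B/\p=i}E(B/\p),
\end{equation}
where $\p$ runs over prime ideals and $E(B/\p)$ is the injective hull. Any
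such complex may be chosen. Recall that the annihilator of a nonzero
element of $E(B/\p)$ is contained in $\p$. We use the following standard
facts from \cite[Chapter~V, \S\S2, 3, 6]{Ha}.
\begin{enumerate}
\item[(D1)] For a bounded complex $\cpx N$ of finitely generated modules,
the natural map
$\cpx N\to\Hom_B^\bullet(\Hom_B^\bullet(\cpx N,\cpx D_B),\cpx D_B)$ is a
quasi-isomorphism. In particular, $B$ is the endomorphism ring of
$\cpx D_B$ in the derived category.
\item[(D2)] For an ideal $\mathfrak a$, the subcomplex
$\Hom_B^\bullet(B/\mathfrak a,\cpx D_B)$ of $\cpx D_B$ is a dualizing
complex of $B/\mathfrak a$ of the form \eqref{form}.
\item[(D3)] If $B$ is a domain, then in the derived category any two choices
of $\cpx D_B$ differ by the tensor product with an invertible module.
\item[(D4)] Let $N$ be a finitely generated module such that $N_\n$ is zero
or Cohen--Macaulay of dimension $i$ for each maximal ideal $\n$. Then
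$\Ext_B^j(N,\cpx D_B)=0$ for $j\ne-i$, by local duality.
\end{enumerate}

\section{Dualizing complexes of seminormal affine semigroup rings}
We begin with a lemma valid for every finitely generated $\kk$-algebra $B$.
Call a bounded complex $\cpx N$ of $B$-modules \emph{pure} if, for each $i$,
the module $N^{-i}$ satisfies the hypothesis of (D4) with that value of $i$.
Let $L(\cpx N)$ be the $B$-module of chain maps $\cpx N\to\cpx D_B$.

\begin{lem}\label{pure}
Let $\cpx N$ be a pure complex.
\begin{enumerate}
\item The complex $\Hom_B^\bullet(\cpx N,\cpx D_B)$ has cohomology only in
degree $0$, and this cohomology is $L(\cpx N)$.
\item The functor $L$ is exact on short exact sequences of pure complexes.
\item If $L(\cpx N)$ is free with basis $\{\phi\}$, then $\phi$ is a
quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The brutal truncations filter $\cpx N$ with quotients $N^{-i}[i]$. By
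(D4), the dual of each quotient has cohomology only in degree $0$, so the
same holds for the dual of $\cpx N$. Since $\dim N^{-i}\le i$, we have
$\Hom_B(N^{-i},D_B^{-i-1})=0$. Thus there are no nonzero homotopies, and the
cohomology in degree $0$ is $L(\cpx N)$.

(2) Apply (1) to the long exact cohomology sequence.

(3) By (1), the map $B\to\Hom_B^\bullet(\cpx N,\cpx D_B)$ sending $1$ to
$\phi$ is a quasi-isomorphism. Dualizing it and using (D1), we get
quasi-isomorphisms
\[
\cpx N\too\Hom_B^\bullet(\Hom_B^\bullet(\cpx N,\cpx D_B),\cpx D_B)
\too\cpx D_B,
\]
whose composite is $\phi$.
\end{proof}

For the rest of this section, $\M$ is an affine semigroup and $A=\kk[\M]$.
We grade $A$ by a linear form $\deg:\ZZ\M\to\ZZ$ that is positive on
$\M\setminus\{0\}$. As $A$ is a positively graded domain with $A_0=\kk$, its
units are the nonzero constants. For a face $F$ of $\cC(\M)$, let $\relint F$
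be its relative interior, and put
\[
\M_F=\M\cap F,\qquad \bM_F=\ZZ\M_F\cap F,\qquad
\p_F=(\,x^a\mid a\in\M\setminus\M_F\,).
\]
Then $\kk[\bM_F]$ is a finite algebra over $A/\p_F=\kk[\M_F]$. We need two
known theorems.

\begin{thm}[Hochster, Danilov, Stanley; {\cite[Theorem~6.3.5]{BH}}]\label{HDS}
The ring $\kk[\bM]$ is Cohen--Macaulay. Its graded canonical module is the
ideal spanned by the monomials $x^a$ with $a\in\ZZ\M\cap\relint\cC(\M)$,
where $x^a$ has degree $\deg a$.
\end{thm}

\begin{thm}[Reid and Roberts {\cite[Theorem~4.3]{RR}}]\label{RR}
The ring $A$ is seminormal if and only if
$\M=\bigsqcup_F(\ZZ\M_F\cap\relint F)$, where $F$ runs over the faces of
$\cC(\M)$.
\end{thm}

The next fact is also well known. Its only role is to make the choice of
$\cpx D_A$ irrelevant, and the proof is the homotopy trick of Swan and
Weibel.

\begin{lem}\label{Pic}
If $A$ is seminormal, then $\Pic A=0$.
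\end{lem}

\begin{proof}
By the theorem of Traverso and Swan \cite[Theorem~1]{Sw}, the natural map
$\Pic A\to\Pic A[t]$ is bijective. Hence the evaluations
$e_0,e_1:A[t]\to A$ at $t=0$ and $t=1$ induce the same map of Picard groups.
Define $h:A\to A[t]$ by $h(x^a)=x^at^{\deg a}$. Then $e_1h$ is the identity,
while $e_0h$ factors through $\kk$.
\end{proof}

For faces $G\subset F$, let $\pi_{G,F}:\kk[\bM_F]\to\kk[\bM_G]$ be the
$\kk$-linear surjection that fixes $x^b$ for $b\in\bM_G$ and kills the other
monomials. A sum of two points of $F$ lies in $G$ only if both points do.
It follows that, for $a\in\bM_F$ and $y\in\kk[\bM_F]$,
\begin{equation}\label{linear}
\pi_{G,F}(x^ay)=
\begin{cases}
x^a\,\pi_{G,F}(y)&\text{if $a\in\bM_G$,}\\
0&\text{if $a\notin G$.}
\end{cases}
\end{equation}
Every $a\in\M_F$ falls under one of these two cases, so $\pi_{G,F}$ is
$A$-linear. Choose an incidence function $\varepsilon$ on the faces of
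$\cC(\M)$. This assigns a sign $\varepsilon(F,G)=\pm1$ to each facet $G$ of
each face $F$, in such a way that
$\sum_G\varepsilon(F,G)\varepsilon(G,H)=0$ whenever $H$ has codimension two
in $F$. The complex $\upl\cpx I_A$ is defined by
\[
\upl I_A^{-i}=\bigoplus_{\dim F=i}\kk[\bM_F],\qquad
\partial y=\sum_{G\text{ a facet of }F}\varepsilon(F,G)\,\pi_{G,F}(y)
\quad\text{for } y\in\kk[\bM_F].
\]
It is a complex of graded $A$-modules. It is pure, because $\kk[\bM_F]$ is a
Cohen--Macaulay affine domain of dimension $\dim F$.

\begin{prop}\label{affine}
If $A$ is seminormal, then $L(\upl\cpx I_A)\cong A$ as $A$-modules.
\end{prop}

\begin{proof}
Write $L=L(\upl\cpx I_A)$.

\smallskip

\noindent{\it Step 1. The module $L$ is torsion free.}
Let $\phi\in L$. The image $\phi(\kk[\bM_F])$ is killed by $\p_F$, so it lies
in the summand $E(A/\p_F)$ of $D_A^{-\dim F}$. Suppose that $\phi$ vanishes
on $\kk[\bM_F]$. For $y\in\kk[\bM_F]$ we then have
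\[
0=\partial\phi(y)=\sum_{G\text{ a facet of }F}
\varepsilon(F,G)\,\phi(\pi_{G,F}(y)).
\]
The terms of this sum lie in different summands, so each of them is zero.
Since $\pi_{G,F}$ is onto, $\phi$ vanishes on $\kk[\bM_G]$ for every facet
$G$ of $F$. By descending induction, $\phi=0$ as soon as $\phi$ vanishes on
the top term $\kk[\bM]$. Thus $L$ embeds in $\Hom_A(\kk[\bM],E(A))$, and
$E(A)$ is the quotient field of $A$.

\smallskip

\noindent{\it Step 2. The module $L$ has a grading with the same Hilbert
series as $A$.}
Write $A$ as a graded quotient of a positively graded polynomial ring $S$ in
$n$ variables. Let $\omega_S$ be the graded canonical module of $S$, and let
$\cpx D_S$ be the minimal (ungraded) injective resolution of $\omega_S[n]$.
By (D2), (D3) and Lemma~\ref{Pic}, we have
$\cpx D_A\cong\Hom_S^\bullet(A,\cpx D_S)$ in the derived category of $A$.
Hence Lemma~\ref{pure} gives a natural $A$-linear isomorphism
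\[
L(\cpx N)\cong\Ext_S^n(\cpx N,\omega_S)
\]
for pure complexes $\cpx N$. On pure complexes of graded modules, $L$ is
therefore an exact functor with values in graded modules.

Adding the faces one at a time in order of dimension, we filter
$\upl\cpx I_A$ by pure graded subcomplexes with quotients
$\kk[\bM_F][\dim F]$. So $L$ has a graded filtration with quotients
$\Ext_S^{\,n-\dim F}(\kk[\bM_F],\omega_S)$, one for each face $F$. This
quotient is the graded canonical module of $\kk[\bM_F]$
\cite[Proposition~3.6.12]{BH}. By Theorems~\ref{HDS} and~\ref{RR}, the
Hilbert series of $L$ is
\[
\sum_F\ \sum_{a\in\ZZ\M_F\cap\relint F}t^{\deg a}=\sum_{a\in\M}t^{\deg a},
\]
which is that of $A$.

\smallskip

By Step 2, $L$ contains an element $\phi\ne0$ of degree $0$. The graded map
$A\to L$, $f\mapsto f\phi$, is injective by Step 1, and hence bijective by
Step 2.
\end{proof}

\begin{exmp}
Take $A=\kk[x^2,xy,y]$ with $\deg x=\deg y=1$. Then $\upl\cpx I_A$ is
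\[
0\too\kk[x,y]\too\kk[x^2]\oplus\kk[y]\too\kk\too0.
\]
The four summands have canonical modules $xy\,\kk[x,y]$, $x^2\kk[x^2]$,
$y\,\kk[y]$ and $\kk$. Each monomial of $A$ occurs in exactly one of them,
and this is the count made in Step~2.
\end{exmp}

\section{Preliminaries on toric face rings}
We recall the definitions from \cite{BKR,OY,Y}. Let $\cell$ be a finite
regular CW complex, including an empty cell $\emptyset$ of dimension $-1$,
in which the intersection of two closed cells is a closed cell. We write
$\tau\le\sigma$ if $\tau\subset\overline\sigma$.

\begin{dfn}
A \emph{monoidal complex} $\MM$ on $\cell$ consists of affine semigroups
$\M_\sigma$ for $\sigma\in\cell$, whose cones $C_\sigma=\cC(\M_\sigma)$ have
dimension $\dim\sigma+1$, together with linear embeddings
$\RR\M_\tau\hookrightarrow\RR\M_\sigma$ for $\tau\le\sigma$ that are
compatible with composition. Treating these embeddings as inclusions, we
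require that
\begin{enumerate}
\item $\tau\mapsto C_\tau$ is a bijection from the cells $\tau\le\sigma$ to
the faces of $C_\sigma$;
\item $\M_\tau=\M_\sigma\cap C_\tau$ for $\tau\le\sigma$.
\end{enumerate}
Let $|\MM|$ be the direct limit of the sets $\M_\sigma$. The \emph{toric
face ring} $\kk[\MM]$ has the $\kk$-basis $\{x^a\mid a\in|\MM|\}$. The
product $x^ax^b$ is $x^{a+b}$ if some $\M_\sigma$ contains both $a$ and $b$,
and is $0$ otherwise.
\end{dfn}

From now on $R=\kk[\MM]$. Each $\kk[\M_\sigma]$ is a subring of $R$, and
killing the monomials outside $\M_\sigma$ defines a ring retraction
$R\to\kk[\M_\sigma]$. We use it to view $\kk[\M_\sigma]$-modules as
$R$-modules.

An element $a\in|\MM|$ lies in $\relint C_\tau$ for exactly one cell
$\tau=\supp(a)$, and $a\in\M_\sigma$ if and only if $\sigma\ge\supp(a)$.
Consider a family $f_\sigma\in\kk[\M_\sigma]$ that is compatible with the
surjections $\kk[\M_\sigma]\to\kk[\M_\tau]$. The coefficient of $x^a$ in
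$f_\sigma$ is the same for all $\sigma\ge\supp(a)$, so the family comes from
a unique element of $R$. In other words (cf.\ \cite[Proposition~2.2]{BKR}),
\begin{equation}\label{limit}
R=\varprojlim_{\sigma\in\cell}\kk[\M_\sigma].
\end{equation}
In particular, $R$ is reduced. Nguyen proved the next result for monoidal
complexes supported on fans. His argument works in general, and we include
it.

\begin{prop}[{cf.\ \cite[Proposition~3.5]{Ngu}}]\label{faces}
The ring $R$ is seminormal if and only if every $\kk[\M_\sigma]$ is.
\end{prop}

\begin{proof}
The total quotient ring of a reduced noetherian ring $B$ is a product of
fields. So for $y,z\in B$ with $y^3=z^2$, it contains a unique $w$ with
$w^2=y$ and $w^3=z$. Thus $B$ is seminormal exactly when these equations
always have a solution in $B$. This property passes to retracts and, by
uniqueness, to the inverse limit \eqref{limit}.
\end{proof}

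\section{Dualizing complexes of seminormal toric face rings}
Fix an incidence function $\varepsilon$ of $\cell$. For $\tau\le\sigma$, let
$\pi_{\tau,\sigma}:\kk[\bM_\sigma]\to\kk[\bM_\tau]$ be the projection
defined in \S2. The complex $\upl\cpx I_R$ is given by
\[
\upl I_R^{-i}=\bigoplus_{\dim\sigma=i-1}\kk[\bM_\sigma],\qquad
\partial y=\sum_{\substack{\tau<\sigma\\ \dim\tau=\dim\sigma-1}}
\varepsilon(\sigma,\tau)\,\pi_{\tau,\sigma}(y)
\quad\text{for } y\in\kk[\bM_\sigma].
\]
For a cell $\sigma$, the summands indexed by the cells $\tau\le\sigma$ form
a subcomplex $\cpx I_\sigma$, which is the complex
$\upl\cpx I_{\kk[\M_\sigma]}$ of \S2. By Theorem~\ref{HDS}, the complexes
$\upl\cpx I_R$, $\cpx I_\sigma$ and $\cpx I_\sigma/\cpx I_\tau$
(for $\tau\le\sigma$) are pure over $R$.

\begin{thm}\label{main}
If $R$ is seminormal, then the module of chain maps
$\upl\cpx I_R\to\cpx D_R$ is free of rank one, and its generators are
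quasi-isomorphisms.
\end{thm}

\begin{proof}
Let $L_\sigma$ be the module of chain maps $\cpx I_\sigma\to\cpx D_R$. Such a
map lands in $\Hom_R^\bullet(\kk[\M_\sigma],\cpx D_R)$, which is a dualizing
complex of $\kk[\M_\sigma]$ by (D2). Propositions~\ref{faces}
and~\ref{affine} therefore give $L_\sigma\cong\kk[\M_\sigma]$. In
particular, $L_\sigma$ is cyclic, and its generator is unique up to a
nonzero scalar. For $\tau\le\sigma$, the restriction map
$L_\sigma\to L_\tau$ is onto by Lemma~\ref{pure}\,(2), so it sends
generators to generators.

Fix a generator $\phi_\emptyset$ of $L_\emptyset\cong\kk$. For each
$\sigma$, exactly one generator $\phi_\sigma$ of $L_\sigma$ restricts to
$\phi_\emptyset$. If $\tau\le\sigma$, then the restriction of $\phi_\sigma$
to $\cpx I_\tau$ is a generator of $L_\tau$ with the same property, so it
equals $\phi_\tau$. Hence the isomorphisms $\kk[\M_\sigma]\to L_\sigma$,
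$f\mapsto f\phi_\sigma$, form an isomorphism of inverse systems.

A chain map on $\upl\cpx I_R$ is the same thing as a compatible family of
chain maps on the subcomplexes $\cpx I_\sigma$. Indeed, it is specified on
each summand $\kk[\bM_\sigma]$, and the condition of commuting with
$\partial$ on that summand involves only $\cpx I_\sigma$. By \eqref{limit},
we conclude that
\[
L(\upl\cpx I_R)=\varprojlim L_\sigma\cong\varprojlim\kk[\M_\sigma]=R.
\]
Lemma~\ref{pure}\,(3) completes the proof.
\end{proof}

\begin{rem}
If every $\kk[\M_\sigma]$ is normal, then $R$ is seminormal and
$\bM_\sigma=\M_\sigma$. In this case Theorem~\ref{main} is the main theorem
of \cite{OY}.
\end{rem}

The converse has a direct proof, independent of Theorem~\ref{main}.

\begin{prop}\label{converse}
If $\upl\cpx I_R$ and $\cpx D_R$ are isomorphic in the derived category of
$R$-modules, then $R$ is seminormal.
\end{prop}

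\begin{proof}
By Theorem~\ref{RR} and Proposition~\ref{faces}, it is enough to show that
every $a\in\ZZ\M_\sigma\cap\relint C_\sigma$ belongs to $\M_\sigma$, for each
cell $\sigma$. Let $\mu$ act on the summand $\kk[\bM_\rho]$ of
$\upl\cpx I_R$ as multiplication by $x^a$ if $\rho\ge\sigma$, and as zero
otherwise. By \eqref{linear}, $\mu$ is a chain map. By (D1) and the
hypothesis, $R$ is the endomorphism ring of $\upl\cpx I_R$ in the derived
category. Let $r\in R$ be the class of $\mu$.

Write $a=b-c$ with $b,c\in\M_\sigma$. Then $b\in\relint C_\sigma$, so $x^b$
kills $\kk[\bM_\rho]$ unless $\rho\ge\sigma$. It follows that $x^c\mu$ is
multiplication by $x^b$ on all of $\upl\cpx I_R$, and hence $x^cr=x^b$ in
$R$. The image of $r$ in $\kk[\M_\sigma]\subset\kk[\ZZ\M_\sigma]$ is
therefore $x^a$, which shows that $a\in\M_\sigma$.
\end{proof}

\end{document}
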